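# Nearly linear-scale simulations of interacting quench dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Loschmidt echo of a many-body system is typically exponentially small, so a useful simulation must control its relative error. Linear-scale polynomial expansions treat a single particle, and rigorous efficient many-body algorithms stop before the first dynamical phase transition. We remove both restrictions for typical initial states in one dimension. Take any interacting chain, which may be disordered or driven, and any matrix product state perturbed randomly on each site with arbitrarily small fixed strength. At any fixed time, a polynomial expansion on short windows gives the Loschmidt amplitude of this state to inverse-polynomial relative error in $N^{1+o(1)}$ operations, with high probability. The dynamical free energy costs $O(N)$ operations at fixed accuracy, and its thermodynamic limit exists at every time for the interacting Aubry–André and Anderson models. Without the perturbation, we prove that even a constant-accuracy estimate of the dynamical free energy of a chain is NP-hard.

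## I. Introduction

Dynamical quantum phase transitions (DQPTs) are singularities in time of the logarithm of the Loschmidt echo [1]. For $N$ interacting sites, diagonalization takes exponential time. The echo itself is usually of order $e^{-cN}$, so an approximation with a small additive error says almost nothing about its logarithm.

Khan, Chen, Jan and Gao [2] used the Chebyshev expansion of the propagator [3] to compute the echo of one particle in $O(N)$ operations. They noted that their scheme does not handle time-dependent Hamiltonians, and they proposed interacting fermions as the next problem. Many-body echoes have been studied numerically with transfer matrices [4], cumulants [5] and free-fermion methods [6].

Rigorous results are of three kinds. First, cluster expansions give relative error in polynomial time, as shown by Wild and Alhambra [7] and recently extended to long-range interactions [8]. They need a zero-free region and apply below a constant threshold time, before any DQPT. Second, matrix product methods for chains work at every fixed time, but control only the additive error [9,10]. Resolving an amplitude $e^{-cN}$ with the bounds of Ref. [10] costs $\exp[\tilde O(\sqrt N)]$. Third, for Hamiltonians not restricted to a chain, relative error is known to be intractable in the worst case [7,11].

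Here we obtain relative error at every fixed time with nearly linear cost (Theorem 1). The Hamiltonian is an arbitrary chain, and the initial state carries a weak random perturbation, in the spirit of smoothed analysis [12]. We also compute the dynamical free energy in strictly linear time (Theorem 2), prove that it has a thermodynamic limit (Theorem 3), and show that the perturbation cannot be dropped (Theorem 4).

The key estimate is that inserting an operator on $m$ sites into the amplitude typically multiplies it by at most $K^m$, however small the amplitude is. Truncating the dynamics to windows creates errors on $m$ sites that decay faster than any exponential in $m$, and this outweighs the factor $K^m$.

Several tools are borrowed. The window decomposition follows Osborne [9] and Haah *et al.* [13], and the light-cone estimate is of Lieb–Robinson type [14]. Controlling small denominators by fractional moments is an idea of Aizenman and Molchanov [15]. The compression of polynomials is due to Arad *et al.* [16] and was also used in Ref. [10]. To our knowledge, the insertion estimate and the four theorems are new.

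Section II defines the models and the echo. Section III develops the method and its error bound, and Sec. IV gives applications. Section V compares costs and proves the hardness result. Section VI concludes. All results are analytical.

## II. Model and quench dynamics

### A. Theoretical models

We consider an open chain of $N$ sites of dimension $d\ge2$, with

$$
H(s)=\sum_{j=1}^{N}f_j(s)+\sum_{j=1}^{N-1}h_j(s),\qquad \|f_j\|\le F,\quad \|h_j\|\le J. \tag{1}
$$

The Hermitian term $f_j$ acts on site $j$, and $h_j$ acts on sites $j$ and $j+1$. Terms with indices outside these ranges are zero. The error bounds allow any piecewise continuous time dependence. For operation counts up to time $\tau$, we take it to be piecewise polynomial, with bounded degree and $O(1+\tau)$ pieces.

The main example is the interacting version of the Hamiltonian of Ref. [2],

$$
H=-t\sum_j(c_j^\dagger c_{j+1}+\mathrm{h.c.})+\sum_j u_j\hat n_j+\gamma\sum_j\hat n_j\hat n_{j+1}. \tag{2}
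$$

The Jordan–Wigner transformation brings it to the form (1) with $d=2$. The potential $u_j$ may be quasiperiodic, independently random or correlated, and $\gamma$ need not be small.

### B. Initial states and Loschmidt echo

Let $\Phi\neq0$ be any matrix product state of bond dimension $\chi$. Fock states, for example, have $\chi=1$. Fix $0<\sigma\le1$ and set

$$
g=\bigotimes_{j=1}^N g_j,\qquad g_j=1+\sigma Z_j. \tag{3}
$$

The entries of the $d\times d$ matrices $Z_j$ are independent complex Gaussians with density $e^{-|z|^2}/\pi$. They are independent of $H$ and $\Phi$. For a product state, $g$ simply tilts each site by a random angle of order $\sigma$.

The initial state is $\Psi=Pg\Phi$. Here $P$ is either the identity or the projector onto a nonempty sector of a conserved particle number $\sum_j\hat n_j$, with $\hat n_j\in\{0,\dots,d-1\}$. The second choice gives fermion states of definite particle number.

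Write $\langle A\rangle=\langle g\Phi|A|g\Phi\rangle$, and let $U$ be the propagator from time $0$ to $\tau>0$. The Loschmidt amplitude and the dynamical free energy per site are

$$
\mathcal G=\frac{\langle\Psi|U|\Psi\rangle}{\langle\Psi|\Psi\rangle}=\frac{\langle UP\rangle}{\langle P\rangle},\qquad r_N=-\frac1N\ln|\mathcal G|^2. \tag{4}
$$

The echo is $|\mathcal G|^2$. Our algorithm is deterministic: it receives $H$, $\Phi$ and $g$, and approximates the amplitude of that particular sample. Probabilities and expectations refer to $g$ unless stated otherwise.

## III. Windowed polynomial method

### A. Expansion on windows

Let $H[a,b]$ be the sum of the terms of Eq. (1) supported in $[a,b]$, and let $U[a,b]$ be its propagator. Choose a length $\ell\ge1$. For $n=0,\ell,2\ell,\ldots<N$, define the gate

$$
W_n=U[n-\ell+1,n]^\dagger\;U[n-\ell+1,n+\ell], \tag{5}
$$

which acts on at most $2\ell$ sites. Let $\hat W_n$ be an approximation on the same sites, with $\|\hat W_n-W_n\|\le\delta$. Our estimate is

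$$
\tilde{\mathcal G}=\frac{\langle\tilde UP\rangle}{\langle P\rangle},\qquad \tilde U=\hat W_0\hat W_\ell\hat W_{2\ell}\cdots. \tag{6}
$$

For a static window Hamiltonian $H'$, put $\Omega=2\ell(J+F)$ and use

$$
e^{-iH'\tau}\approx\sum_{m=0}^{M-1}(2-\delta_{m,0})(-i)^m\,\mathcal J_m(\Omega\tau)\,T_m(H'/\Omega), \tag{7}
$$

where $\mathcal J_m$ are Bessel functions and $T_m$ are Chebyshev polynomials. Since $|\mathcal J_m(x)|\le(x/2)^m/m!$, the error is at most $4\cdot2^{-M}$ once $M\ge e\Omega\tau$. Hence $M=O(\Omega\tau+\ln(1/\delta))$ suffices.

For a driven chain we instead truncate the Dyson series on steps of length at most $1/\Omega$. Order $p$ leaves an error of at most $1/(p+1)!$ per step, and all integrands are polynomials in time.

### B. Operators inserted into the amplitude

The following estimate replaces the zero-free condition of cluster expansions. Put

$$
K=100\,d^4/\sigma^2.
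$$

**Lemma 1.** *Let $A\ne0$ be any operator independent of $g$. Then $\langle A\rangle\neq0$ almost surely. For every set of sites $X$ there is a random variable $R_X$ such that*

$$
\left|\frac{\langle OA\rangle}{\langle A\rangle}\right|\le R_X\|O\|\quad\text{for all $O$ supported on $X$},\qquad \mathbb E\,R_X^{1/2}\le K^{|X|/2}. \tag{8}
$$

*Proof.* Regard $g_j$ as a vector in $\mathbb C^{d^2}$, with Hilbert–Schmidt product $(\cdot,\cdot)$ and norm $\|\cdot\|_2$.

*One site.* Let $S\neq0$ be a matrix on $\mathbb C^{d^2}$ and put $q=(g_j,Sg_j)$. Write $S=S_1+iS_2$ with $S_1,S_2$ Hermitian. One of them has an eigenvalue $\mu$ with $|\mu|\ge\|S\|/2$. In its eigenbasis, the coordinates of $g_j$ are independent shifted Gaussians.

The real or the imaginary part of $q$ is therefore $\mu|\zeta|^2$ plus a variable independent of $\zeta$, where $\zeta$ has planar density at most $1/(\pi\sigma^2)$. The density of $|\zeta|^2$ is then at most $\sigma^{-2}$, so

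$$
\Pr(|q|\le y)\le cy,\qquad c=\frac{4}{\sigma^2\|S\|}.
$$

It follows that $\mathbb E|q|^{-2/3}\le\int_0^\infty\min(1,cu^{-3/2})\,du=3c^{2/3}$. Also,

$$
(\mathbb E\|g_j\|_2^4)^{1/4}\le\sqrt d+(d^4+d^2)^{1/4}\le2d.
$$

Hölder's inequality gives

$$
\mathbb E\,\frac{\|g_j\|_2}{|(g_j,Sg_j)|^{1/2}}\le 2d\cdot3^{3/4}c^{1/2}\le\frac{10d}{\sigma\|S\|^{1/2}}. \tag{9}
$$

The bound remains true if $\|S\|$ is replaced by the modulus of any entry of $S$.

*Several sites.* Let $m=|X|$. Condition on the $g_j$ outside $X$, and let $\Phi'$ be the result of applying them to $\Phi$. Define a matrix $B$ on $(\mathbb C^{d^2})^{\otimes m}$ by

$$
(a,Bb)=\langle a\Phi'|A|b\Phi'\rangle
$$

for operators $a,b$ on $X$. With $g_X=\bigotimes_{j\in X}g_j$, we have $\langle A\rangle=(g_X,Bg_X)$.

Suppose $B\ne0$. In the product basis of matrix units, it has an entry $B_{\alpha\beta}$ of modulus at least $d^{-2m}\|B\|$. Integrate over the sites of $X$ one at a time, using the entrywise form of Eq. (9). Each step replaces $g_j$ in the two arguments of $B$ by the matrix units $\alpha_j$ and $\beta_j$. After $m$ steps,

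$$
\mathbb E_X\frac{\|g_X\|_2}{|\langle A\rangle|^{1/2}}\le\frac{(10d/\sigma)^m}{|B_{\alpha\beta}|^{1/2}}\le\frac{K^{m/2}}{\|B\|^{1/2}}. \tag{10}
$$

If $X$ is the whole chain, $a\Phi$ ranges over all vectors, so $B\neq0$. Equation (10) then shows that $\langle A\rangle\ne0$ almost surely. Consequently $B\neq0$ almost surely for every $X$.

Finally,

$$
|\langle OA\rangle|=|(O^\dagger g_X,Bg_X)|\le\|O\|\,\|B\|\,\|g_X\|_2^2.
$$

Take $R_X=\|B\|\,\|g_X\|_2^2/|\langle A\rangle|$ and apply Eq. (10). ∎

To use the lemma for operators with tails, define the weight

$$
w(O)=\inf\sum_i\big(K^{|X_i|}\|O_i\|\big)^{1/2}. \tag{11}
$$

The infimum runs over decompositions $O=\sum_iO_i$ with $O_i$ supported on $X_i$. Directly from the definition, $w$ is subadditive and submultiplicative, with $w(1)\le1$, $w(O^\dagger)=w(O)$ and $\|O\|\le w(O)^2$. Since the square root is subadditive, Lemma 1 gives

$$
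\mathbb E\left|\frac{\langle OA\rangle}{\langle A\rangle}\right|^{1/2}\le w(O). \tag{12}
$$

### C. Light-cone expansion

**Lemma 2.** *Let $V,V'$ be the propagators over a time $T$ of two Hamiltonians of the form (1) that differ only in terms supported in $I=[a,b]$. Let $Q$ be supported in $I$. Let $V_k,V_k'$ retain only the terms supported in $[a-k,b+k]$, and put $Q_k=V_kQV_k'^\dagger$ and $Q_{-1}=0$. Then $Y_k=Q_k-Q_{k-1}$ is supported in $[a-k,b+k]$, and*

$$
VQV'^\dagger=\sum_{k\ge0}Y_k,\qquad \|Y_k\|\le\|Q\|\frac{(4JT)^k}{k!}. \tag{13}
$$

*Proof.* Only the norm bound needs an argument, and it is clear for $k=0$. Let $H_k,H_k'$ be the truncated Hamiltonians, so that $i\dot Q_k=H_kQ_k-Q_kH_k'$.

Passing from $k-1$ to $k\geq1$ adds the same terms to both Hamiltonians. The added on-site terms commute with $Q_{k-1}$, and the added bonds commute with $Q_{k-2}$. Hence

$$
i\dot Y_k=H_kY_k-Y_kH_k'+[h_{a-k}+h_{b+k-1},\,Y_{k-1}],\qquad Y_k(0)=0.
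$$

The homogeneous part preserves the operator norm. Thus $\|Y_k(s)\|\le4J\int_0^s\|Y_{k-1}(s')\|\,ds'$, and induction completes the proof. ∎

Set $v=8eK^2J$. The Cauchy–Schwarz inequality gives $\sum_k(x^k/k!)^{1/2}\le\sqrt2\,e^x$. With $x=4K^2JT\le vT$, Lemma 2 yields

$$
w(VQV'^\dagger)\le\big(2K^{|I|}\|Q\|\big)^{1/2}e^{vT}. \tag{14}
$$

### D. Relative error

**Lemma 3.** *Let $\ell\ge4v\tau$. Then $\tilde U=E_0E_\ell E_{2\ell}\cdots U$, where $w(E_n-1)\le\xi$ and*

$$
\xi=2\sqrt K\left(\frac{v\tau}{\ell}\right)^{\ell/2}+\sqrt{2\delta}\,K^\ell e^{v\tau}. \tag{15}
$$

*Consequently,*

$$
\mathbb E\,\big|\tilde{\mathcal G}/\mathcal G-1\big|^{1/2}\le e^{N\xi}-1. \tag{16}
$$

*Proof.* Put $E_n=U[1,n]\,\hat W_n\,U[1,n+\ell]^\dagger$, with $U[1,0]=1$. The product $E=E_0E_\ell\cdots$ telescopes to $\tilde UU^\dagger$.

Split $\hat W_n=W_n+\Delta_n$. By Eq. (14) with $I=[n-\ell+1,n+\ell]$, the contribution of $\Delta_n$ to $E_n$ has weight at most the second term of Eq. (15).

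The contribution of $W_n$ is $VV'^\dagger$, where

$$
V=U[1,n]\,U[n-\ell+1,n]^\dagger,\qquad V'=U[1,n+\ell]\,U[n-\ell+1,n+\ell]^\dagger.
$$

Each is a backward evolution followed by a forward one, of total duration $2\tau$. Their Hamiltonians differ only inside $I=[n,n+\ell]$.

Apply Lemma 2 with $Q=1$. At $k=\ell-1$ the forward and backward evolutions cancel, so $Q_{\ell-1}=1$ and $VV'^\dagger-1=\sum_{k\ge\ell}Y_k$. No term acts to the right of $n+\ell$, so each of these $Y_k$ occupies at most $k+\ell+1\le2k+1$ sites. Using $k!\ge(k/e)^k$,

$$
w(VV'^\dagger-1)\le\sum_{k\ge\ell}\left[K^{2k+1}\frac{(8J\tau)^k}{k!}\right]^{1/2}\le\sqrt K\sum_{k\ge\ell}\left(\frac{v\tau}{\ell}\right)^{k/2}.
$$

The geometric series has ratio at most $1/2$, which gives the first term of Eq. (15).

There are at most $N$ gates, so $w(E-1)\le(1+\xi)^N-1$. Equation (12) with $A=UP$ and $O=E-1$ proves Eq. (16). ∎

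### E. Main result

Constants in $O(\cdot)$ may depend on $d$, $J$, $F$ and $\sigma$. Costs count arithmetic operations. They are stated for $\tau\ge1$, and the bound at $\tau=1$ covers shorter times.

**Theorem 1.** *Let $0<\varepsilon,\eta<1$ and $\Lambda=3+\ln(N/\varepsilon\eta)$. For every Hamiltonian (1), every $\Phi$ and every $\tau$, the parameters of Eq. (6) can be chosen so that*

$$
\Pr\big(|\tilde{\mathcal G}-\mathcal G|\le\varepsilon|\mathcal G|\big)\ge1-\eta
$$

*at cost*

$$
N\,\mathrm{poly}(\chi)\,\exp\!\left[O\!\left(\tau+\frac{\Lambda}{\ln(e+\Lambda/\tau)}\right)\right]. \tag{17}
$$

*For a static Hamiltonian and fixed $\tau$, the cost can be reduced to*

$$
N\,\mathrm{poly}(\chi)\,\exp\!\big[O(\sqrt\Lambda\,\ln\Lambda)\big]. \tag{18}
$$

For bounded $\chi$ and inverse-polynomial $\varepsilon$ and $\eta$, the cost is thus $N^{1+o(1)}$ for all $\tau=o(\ln N)$, and polynomial for $\tau=O(\ln N)$.

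*Proof.* Given a target $\xi_0<1$, put $\Lambda_0=\ln(4\sqrt K/\xi_0)$ and choose

$$
\ell=\left\lceil4v\tau+\frac{4\Lambda_0}{\ln(e+\Lambda_0/v\tau)}\right\rceil,\qquad \delta=\frac{\xi_0^2}{8K^{2\ell}e^{2v\tau}}. \tag{19}
$$

Since $\ln x\le\sqrt x$, we have $\ell/v\tau\ge(e+\Lambda_0/v\tau)^{1/2}$. Therefore $(v\tau/\ell)^{\ell/2}\le e^{-\Lambda_0}$ and $\xi\le\xi_0$.

Take $\xi_0=\eta\sqrt\varepsilon/(2N)$. The right side of Eq. (16) is then at most $\eta\sqrt\varepsilon$, and Markov's inequality gives the stated probability.

Each gate is built in $d^{O(\ell)}\mathrm{poly}(\tau,\Lambda)$ operations. At most two gates cross any bond, so $\tilde U$ is a matrix product operator of bond dimension $d^{O(\ell)}$. For $P=1$, one sweep along the chain evaluates Eq. (6) at the cost (17).

For a sector with $p$ particles, $\langle\tilde UP\rangle$ is the coefficient of $x^p$ in $\langle\tilde U\bigotimes_jx^{\hat n_j}\rangle$. This is a product of $N$ transfer matrices whose entries are polynomials of degree below $d$. Multiplying them along a balanced tree with the fast Fourier transform adds a factor $O(\ln^2N)$, which both cost bounds absorb. The same procedure gives $\langle P\rangle$.

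For static $H$ and fixed $\tau$, Eq. (7) has degree $M=O(\Lambda)$. By Appendix A, every polynomial of at most this degree in a window Hamiltonian has bond dimension $\exp[O(\sqrt M\ln M)]$. Run the Chebyshev recursion on matrix product operators, removing linear dependencies on each bond after every step. All iterates and partial sums obey this bound, and the bond dimension of $\tilde U$ is at most its fourth power. This gives Eq. (18). ∎

The small size of the echo need not force high-precision arithmetic. Equation (8) holds for all $O$ simultaneously, so Eq. (16) remains valid when the gate errors depend on $g$. For a product state with $P=1$, the sweep stores one row vector $y$ on a window. A rounding error $y'$ in one step is equivalent to the gate error $y^\dagger y'/\|y\|^2$. In this case, floating-point numbers with $O(\Lambda+\tau)$ bits for the stored vector suffice.

## IV. Applications of the method

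### A. Dynamical free energy

For the intensive quantity $r_N$, the window length can be independent of $N$. Write $\tilde r_N=-N^{-1}\ln|\tilde{\mathcal G}|^2$.

**Theorem 2.** *Let $0<\varepsilon<1$ and use Eq. (19) with $\xi_0=\varepsilon/16$. Then*

$$
\Pr\big(|\tilde r_N-r_N|>\varepsilon\big)\le2e^{-N\varepsilon/8}. \tag{20}
$$

*For $P=1$, the costs (17) and (18) hold with $\Lambda=3+\ln(1/\varepsilon)$, and are therefore strictly linear in $N$. Fixing the particle number adds a factor $O(\ln^2N)$.*

*Proof.* We have $w(E_n)\le1+\xi_0$. The Neumann series gives $w(E_n^{-1})\le(1-\xi_0)^{-1}\le e^{2\xi_0}$. Apply Eq. (12) first with $(O,A)=(E,UP)$ and then with $(O,A)=(E^{-1},\tilde UP)$. This yields

$$
\mathbb E\,|\tilde{\mathcal G}/\mathcal G|^{\pm1/2}\le e^{N\varepsilon/8}.
$$

If $|\tilde r_N-r_N|>\varepsilon$, one of these two variables exceeds $e^{N\varepsilon/4}$. Markov's inequality gives Eq. (20). The operations are counted as in Theorem 1. ∎

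The perturbed states do undergo DQPTs. For example, let $H=\sum_jX_j$, with $X_j$ a Pauli matrix, and let $\Phi=|0\rangle^{\otimes N}$. Each site contributes a factor $\cos\tau-im_j\sin\tau$, where $m_j$ is its initial $X$ magnetization. The law of large numbers gives

$$
r_\infty(\pi/2)-r_\infty(\tau)=\mathbb E\ln\!\left[1+\frac{1-m_1^2}{m_1^2}\cos^2\tau\right].
$$

The density of $m_1$ is bounded below near zero. Near $\tau=\pi/2$ the right side is therefore at least a constant times $|\cos\tau|$, so $r_\infty$ has a cusp. Theorems 1 and 2 hold at such critical times and beyond them.

### B. Interacting Aubry–André and Anderson models

Theorems 1 and 2 apply sample by sample to Eq. (2), with any of the three potentials of Ref. [2]. The window length (19) does not depend on the potential. For stationary potentials we can also pass to an infinite chain.

**Theorem 3.** *Let $P=1$ and $\Phi=\bigotimes_j\Phi_j$. Suppose that $(f_j,h_j,\Phi_j)$ is a stationary ergodic sequence, independent of $g$. For each $\tau$, $r_N$ converges almost surely to a nonrandom limit $r_\infty\in[0,2\ln K]$. For every length $L$,*

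$$
|r_\infty-\mathbb E\,r_L|\le\frac{4\ln C}{L},\qquad C=\sqrt2\,Ke^{v\tau}, \tag{21}
$$

*where $\mathbb E$ averages over all the randomness.*

*Proof.* Equation (12) with $O=U^\dagger$ and $A=U$ gives

$$
\mathbb E\,e^{Lr_L/4}\le K^{L/2}. \tag{22}
$$

Hence $0\le\mathbb E\,r_L\le2\ln K$.

By Eq. (14), deleting one bond multiplies the propagator by a unitary of weight at most $C$. If $\mathcal G_{\rm cut}$ is the amplitude with $m$ bonds deleted, Eq. (12) gives $\mathbb E|\mathcal G/\mathcal G_{\rm cut}|^{\pm1/2}\le C^m$.

Delete every $L$th bond, with any of the $L$ possible offsets. By Markov's inequality and the Borel–Cantelli lemma, almost surely for all large $N$,

$$
|r_N-r_{N,\rm cut}|\le\frac{4(N/L+1)\ln C+8\ln N}{N}.
$$

The cut amplitude factorizes over blocks. Let $x_j$ be minus the logarithm of the echo of the isolated block $[j+1,j+L]$. The average of $r_{N,\rm cut}$ over the offsets is $(NL)^{-1}\sum_{j=0}^{N-L}x_j$, plus contributions from shorter end blocks. These contributions tend to zero almost surely, by stationarity and integrability.

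Adjoining the independent, identically distributed $g_j$ preserves ergodicity. By Birkhoff's theorem, the average therefore tends to $\mathbb E\,r_L$. Both $\limsup r_N$ and $\liminf r_N$ thus lie within $4L^{-1}\ln C$ of $\mathbb E\,r_L$, for every $L$. ∎

The theorem covers the Aubry–André model for almost every phase and the Anderson model with bounded independent site energies. The reference state can be a periodic Fock state with a uniformly random shift.

For these models, at fixed $\tau$, the infinite-chain value is computable to accuracy $\varepsilon$ in $\varepsilon^{-3-o(1)}$ operations with any fixed confidence. Equation (21) allows $L=O(1/\varepsilon)$, Eq. (22) bounds the variance of $r_L$, and Theorem 1 is applied to $O(\varepsilon^{-2})$ independent samples.

### C. Rings and higher dimensions

Lemma 1 does not use the geometry. A ring can be folded into a chain by merging sites $j$ and $N+1-j$. Theorems 1 and 2 then hold with $d,K,\chi$ replaced by their squares and with $J,F$ increased by constants. For fermions in a fixed number sector, the closing bond acquires only a sign.

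In $\nu$ dimensions, let $U$ be a nearest-neighbor circuit of depth $q$ on a box, with $\Phi$ a product state and $P=1$. This includes commuting nearest-neighbor Hamiltonians at any time. Delete the gates that cross the faces of cubes of side $L$. The unitary $UU_{\rm cut}^\dagger$ acts on at most $2q\nu N/L$ sites, so its weight is at most $K^{q\nu N/L}$.

For $L\ge8q\nu\ln K/\varepsilon$, the argument of Theorem 2 again gives Eq. (20). Evaluating the cubes separately costs $N d^{O(L^\nu)}$ operations, which is linear in $N$.

## V. Computational performance

The table compares guarantees at fixed time and inverse-polynomial accuracy. The earlier methods need no perturbation of the initial state.

| Method | System | Time | Error | Cost |
|---|---|---|---|---|
| Chebyshev expansion [2] | one particle | any | additive | $O(MN)$ |
| Cluster expansions [7,8] | interacting, general graphs | below a threshold | relative | $\mathrm{poly}(N)$ |
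| Matrix products [10] | interacting chain | any | additive | $N^{1+o(1)}$ |
| The same, resolving $e^{-cN}$ | interacting chain | any | relative | $e^{\tilde O(\sqrt N)}$ |
| Theorem 1 | interacting chain, perturbed state | any | relative | $N^{1+o(1)}$ |

We now show that the last row cannot be extended to all initial states unless $\mathsf P=\mathsf{NP}$. Xu, Yuan and Zhao [11] proved GapP-hardness of $r_N$ at accuracy $O(1/N)$, for three-body Hamiltonians without geometric locality. The next result needs only a chain and constant accuracy. It exploits the known sensitivity of Ising echoes to boundary conditions [17,18].

**Theorem 4.** *Let $\sigma=0$. There are a fixed local dimension and a fixed finite set of couplings for which the following problem is NP-hard. Given a static nearest-neighbor chain, a product state and a list of rational times in $[1,3/2]$, distinguish between two cases:*

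1. *$r_N\ge1.2$ throughout $[1,3/2]$;*
2. *$r_N\le0.4$ at one of the listed times.*

*In particular, estimating $r_N$ to within $1/3$ is NP-hard.*

*Proof. Construction.* Fix a deterministic one-tape machine that checks an assignment to a Boolean formula in polynomial time on $n$ cells. The assignment lies on a read-only track. The head moves at every step, and the machine accepts by halting on cell $n$ in a special state.

Store the head state in the cell that the head occupies, so that each step rewrites two neighboring cells. Let $A$ be the sum of these rewriting operators and their adjoints. Let $\Pi$ project cell $n$ onto the accepting state. Let $\phi$ be the starting configuration with every assignment bit in an equal superposition. This is a product state with nonnegative amplitudes.

Append $L$ qubits in the state $|0\rangle$ and take

$$
H=A+\Pi\,\frac{1+X_1}{2}+\sum_{j=1}^{L-1}X_jX_{j+1}+X_L.
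$$

The last $L$ terms commute with all the others. When their exponentials are expanded, qubits $2,\dots,L$ return to $|0\rangle$ only if all or none of these terms are used. Hence

$$
\mathcal G=\cos^L\!\tau\;\frac{a_++a_-}{2}+(-i\sin\tau)^L\,b(\tau),\qquad b=\frac{a_+-a_-}{2}, \tag{23}
$$

where $a_+=\langle\phi|e^{-i(A+\Pi)\tau}|\phi\rangle$ and $a_-=\langle\phi|e^{-iA\tau}|\phi\rangle$.

*Unsatisfiable formulas.* For a deterministic machine, eventual acceptance is preserved by both forward and backward steps, an observation going back to Post [19]. Thus $\Pi A^k\phi=0$ for all $k$, and $b\equiv0$.

*Satisfiable formulas.* Suppose an assignment is accepted after $T$ steps, and put $k=2T+1$. All matrix entries are nonnegative, so

$$
\langle\phi|(A+\Pi)^k-A^k|\phi\rangle\ge\langle\phi|A^T\Pi A^T|\phi\rangle\ge2^{-n}.
$$

The coefficient of $\tau^k$ in $b$ therefore has modulus at least $2^{-n-1}/k!$.

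Let $\Gamma=O(n)$ bound $\|A\|+1$. Using the time bound of the machine, choose $D=\mathrm{poly}(n)$ with $D\ge\max(n,k,230\Gamma)$ and $2^D\ge2^{n+2}k!$. On $[1,3/2]$, the degree-$D$ Taylor polynomial $p$ of $b$ satisfies

$$
|b-p|\le\frac{(3\Gamma/2)^{D+1}}{(D+1)!}\le56^{-D}.
$$

List the times $\tau_i=1+i/(2D)$ for $0\le i\le D$. By Lagrange interpolation, every coefficient of $p$ has modulus at most

$$
\max_i|p(\tau_i)|\sum_{i=0}^D\frac{(5/2)^D(2D)^D}{i!\,(D-i)!}\le28^D\max_i|p(\tau_i)|.
$$

Thus $|p(\tau_i)|\ge2\cdot56^{-D}$ for some $i$, and there $|b(\tau_i)|\ge56^{-D}$.

*Separation.* Take $L=200D$, so that $200D\le N\le201D$. For an unsatisfiable formula, $|\mathcal G|\le(\cos1)^L$ on the whole interval, which gives $r_N>1.2$. For a satisfiable formula, at some listed time,

$$
|\mathcal G|\ge56^{-D}(\sin1)^L-(\cos1)^L\ge\tfrac12e^{-38.6D},
$$

which gives $r_N<0.4$. ∎

## VI. Conclusion

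A polynomial expansion on short windows computes the Loschmidt amplitude of interacting and driven chains to relative error at nearly linear cost. It gives the dynamical free energy at strictly linear cost. The guarantees hold at and beyond dynamical phase transitions, for any fixed strength of randomness in the initial state. With no randomness, the same tasks are NP-hard.

The results have three limitations. They concern the perturbed state, and we do not claim that its free energy approaches the unperturbed one as $\sigma\to0$. The proven window length is at least $4v\tau\propto\tau/\sigma^4$, with a large prefactor, so the bounds establish the scaling with $N$ rather than practical running times. Continuous noncommuting evolution in two or more dimensions remains open.

## Appendix A: Bond dimension of a polynomial of the Hamiltonian

We reproduce the argument of Ref. [16]. Let $H$ have the form (1) and put $s=\lceil\sqrt M\rceil$. We show that a polynomial in $H$ of degree at most $M$ has operator Schmidt rank at most $(M+1)^{4s+2}d^{4s}$ across every bond.

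Choose $s$ consecutive bonds that include the given one, adding idle sites if necessary. Multiply their terms by variables $z_1,\dots,z_s$. For $m\le M$, the polynomial $H(z)^m$ has at most $(M+1)^s$ monomials, and $H^m$ is the sum of their coefficients. In each monomial, some $z_i$ has exponent $k\le s$.

A discrete Fourier transform in the other variables writes the coefficient of this monomial as a combination of $(M+1)^{s-1}$ operators. Each is the coefficient of $z^k$ in $(H_{\rm L}+zh_i+H_{\rm R})^m$, where $H_{\rm L}$ and $H_{\rm R}$ act on opposite sides of bond $i$ and hence commute. Such a coefficient is a combination of at most $(M+1)^{2k+2}$ products

$$
H_{\rm L}^{a_0}H_{\rm R}^{b_0}\,h_i\,H_{\rm L}^{a_1}H_{\rm R}^{b_1}\cdots h_i\,H_{\rm L}^{a_k}H_{\rm R}^{b_k}.
$$

Each product has rank at most $d^{2k}$ across bond $i$. Moving the cut to the given bond multiplies the rank by at most $d^{2s}$. Multiplying these counts and summing over the $M+1$ powers gives the claim.
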